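\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Real rank zero limits of dimension drop algebras]{On the classification of real rank zero limits of dimension drop algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An, Elliott, Li, and Liu that ordered total K-theory classifies the real rank zero inductive limits of finite direct sums of generalized dimension drop interval algebras. Real rank zero is applied to a single central element at each stage, and uniqueness is then obtained by comparing eigenvalues of matrices. No decomposition theorem and no stable uniqueness theorem is needed.
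\end{abstract}

\maketitle

\section{introduction}

The K-theoretic classification of C*-algebras of real rank zero, beyond the AF case, goes back to Elliott's work \cite{Ell} on inductive limits of circle algebras and dimension drop interval algebras. When the limit is not simple and its $\K_1$-group has torsion, the graded ordered K-group does not suffice (\cite{Go}, \cite{DL1}), and one needs K-theory with coefficients. With this invariant, the real rank zero limits of classical dimension drop algebras, which have the same drop at the two endpoints, were classified in \cite{DL1}, \cite{Ei}, \cite{DL2}, and \cite{DG}.

Jiang and Su \cite{JS} allowed the two drops to differ, and studied the simple limits of the resulting algebras. An, Elliott, Li, and Liu \cite{AELL} settled the real rank zero case without simplicity, and An, Liu, and Zhang \cite{ALZ} went on to a larger class of building blocks. The algebras of \cite{AELL} are the limits of sequences
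$$
A_1\xrightarrow{\phi_{1,2}}A_2\xrightarrow{\phi_{2,3}}\cdots,\qquad A_n=\bigoplus_i I[m_{0,n,i},m_{n,i},m_{1,n,i}],
$$
in which the sums are finite and the maps need not be unital or injective (see Definition \ref{block}). Our purpose is to give a simpler proof of their theorem.

\begin{thrm}[\cite{AELL}, Theorem 1.1]\label{main}
Let $A=\varinjlim(A_n,\phi_{n,m})$ and $B=\varinjlim(B_n,\psi_{n,m})$ have real rank zero, where all $A_n$ and $B_n$ are finite direct sums of generalized dimension drop interval algebras. Then every isomorphism of ordered scaled groups
$$
\alpha:(\uK(A),\uK^+(A),\Sigma(A))\to(\uK(B),\uK^+(B),\Sigma(B))
$$
that respects the Bockstein operations is induced by an isomorphism $A\to B$.
\end{thrm}

Most of the work in \cite{AELL} lies in the uniqueness theorem, which follows the scheme of \cite{DG}. Two maps are first shown to be close after a large map with finite dimensional image is added to both. The decomposition theorem of \cite{Liu} then finds such a summand inside a later connecting map, and further lemmas exchange one summand for the other, up to the weak variation of a finite set. The proof in \cite{ALZ} also rests on a decomposition theorem.

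All of these steps can be left out. Each $A_n$ has a central self-adjoint element $h$ whose eigenvalues determine any finite dimensional representation. By real rank zero, the image of $h$ in some $A_k$ is close to an element with finite spectrum. So if two maps from $A_k$ into a building block have the same KK-class, then by Weyl's inequality the two images of $h$ have close eigenvalues at every point of the interval. The restrictions of the maps to $A_n$ are therefore pointwise almost conjugate. The conjugating unitaries can be joined into a path, and the KK-class supplies the boundary conditions.

The ingredients have precedents, and our contribution is to see that they suffice. The K-homology computation, the normal form of representations, and the lifting of KK-elements through their values at the endpoints are due to Jiang and Su (\cite{JS}, Section 3). Testing positivity on the embedding $\widetilde I_m\to I[m_0,m,m_1]$ is an idea from \cite{AE} and \cite{AELL}. Comparing homomorphisms through their eigenvalues goes back to \cite{Ell}, \cite{Th}, and \cite{JS}; see also \cite{Ma}. The closest precedents for our uniqueness argument are Theorem 3.7 of \cite{EGJS}, on classical dimension drop algebras (see also Proposition 4.14 of \cite{GJL}), and Section 3 of \cite{ALZ}, which treats maps into a matrix algebra and contains the rank argument of Lemma \ref{rr0}. We prove what we need of all this. Apart from standard facts, the only results quoted are the general ones in Remark \ref{facts} and Theorem \ref{inter}.

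Section 2 fixes the notation and lists the quoted results. Section 3 describes representations by eigenvalues and contains the only use of real rank zero. The existence theorem is proved in Section 4. The uniqueness theorem and Theorem \ref{main} are proved in Section 5.

\section{notation and preliminaries}

Homomorphisms and representations are $*$-preserving but not necessarily unital. We write $[\xi]$ for the KK-class of $\xi$, write Kasparov products as compositions, and put $\K^i(D)=\KK^i(D,\C)$. The canonical map $A_n\to A$ is $\phi_{n,\infty}$, and similarly for $B$.

\begin{definition}[\cite{Ell}, \cite{JS}]\label{block}
Let $m_0$ and $m_1$ divide $m$. The generalized dimension drop interval algebra, or \emph{block}, with these parameters is
$$
I[m_0,m,m_1]=\{f\in C([0,1],\M_m): f(t)\in \M_{m_t}\otimes 1_{m/m_t}\text{ for }t=0,1\}.
$$
A matrix algebra over a block is again a block. A \emph{block sum} is a finite direct sum of blocks. We put $\widetilde I_p=I[1,p,1]$, and let $I_p$ be the kernel of the character $\chi$ of $\widetilde I_p$ at $0$.
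\end{definition}

\begin{definition}[\cite{DL1}, \cite{DG}]
For a C*-algebra $C$ and $p\geq1$, put $\K_*(C;\Z_p)=\KK(I_p,C\otimes C(S^1))$. The even part $\K_0(C;\Z_p)=\KK(I_p,C)$ is split off by evaluation at a base point of $S^1$. The \emph{total K-theory} of $C$ is the graded group
$$
\uK(C)=\K_*(C)\oplus\bigoplus_{p\geq1}\K_*(C;\Z_p).
$$
A \emph{$\Lambda$-homomorphism} is a graded homomorphism that respects the Bockstein operations.
\end{definition}

\begin{definition}[\cite{DL1}, \cite{DG}]
Restriction to $\C1$ and to $I_p$ identifies $\KK(\widetilde I_p,C\otimes C(S^1))$ with the subgroup $\K_*(C)\oplus\K_*(C;\Z_p)$ of $\uK(C)$. The cone $\uK^+(C)$ is generated by the classes of the homomorphisms $\widetilde I_p\to C\otimes C(S^1)\otimes\mathcal K$, $p\geq 1$. The scale $\Sigma(C)$ is the set of $\K_0$-classes of projections in $C$.
\end{definition}

\begin{remark}\label{facts}
Let $D$ be a block sum and let $C=\varinjlim C_k$ be a limit of separable C*-algebras. We use the following general facts.
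\begin{enumerate}
\item[(a)] The natural maps
$$
\varinjlim\KK(D,C_k)\to\KK(D,C)\to\mathrm{Hom}_\Lambda(\uK(D),\uK(C))
$$
are isomorphisms. This follows from the universal coefficient theorems of \cite{RS} and \cite{DL2}, since $D$ is in the bootstrap class and $\K_*(D)$ is finitely generated.
\item[(b)] Every homomorphism $\widetilde I_p\to C$ is homotopic to one that factors through some $C_k$. This holds because $\widetilde I_p$ is semiprojective (\cite{ELP}; \cite{Bl}, Theorem 3.1).
\item[(c)] If a sequence of homomorphisms $D\to C$, all inducing the same map on $\uK$, converges pointwise, then the limit induces that map too. Indeed, $\K_*(\,\cdot\,;\Z_p)$ is naturally isomorphic to $\K_{*+1}(\,\cdot\otimes I_p)$ (see \cite{Sch}), and close projections or unitaries have the same class.
\item[(d)] For self-adjoint $a,b\in\M_N$, with eigenvalues $\lambda_1\leq\dots\leq\lambda_N$ counted with multiplicity, Weyl's inequality (\cite{Bh}, Corollary III.2.6) says that
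$$
\dist(a,b):=\max_i|\lambda_i(a)-\lambda_i(b)|\leq\|a-b\|.
$$
\end{enumerate}
\end{remark}

We also need Elliott's approximate intertwining argument.

\begin{thrm}[\cite{Ell}; \cite{Ro}, Section 2.3]\label{inter}
Let $C_1,C_2,\dots$ be C*-algebras, with homomorphisms $\theta_i:C_i\to C_{i+1}$ and $\nu_i:C_i\to C_{i+2}$. Write $\nu_{i,j}$ for the composites of the $\nu_i$. Suppose that there are finite sets $F_i\subset C_i$ such that, for all $i$,
\begin{enumerate}
\item $\theta_i(F_i)\subset F_{i+1}$, $\nu_i(F_i)\subset F_{i+2}$, and $\bigcup_{l\geq0}\nu_{i,i+2l}^{-1}(F_{i+2l})$ is dense in $C_i$;
\item $\|\theta_{i+1}\theta_i(f)-\nu_i(f)\|<2^{-i}$ for $f\in F_i$.
\end{enumerate}
Then there is an isomorphism $\Phi:\varinjlim C_{2l-1}\to\varinjlim C_{2l}$ such that, for odd $i$, the maps $\nu_{j+1,\infty}\theta_j\nu_{i,j}$ converge pointwise to $\Phi\nu_{i,\infty}$ as $j\to\infty$ through odd integers.
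\end{thrm}

\section{eigenvalues}

Let $D=D_1\oplus\dots\oplus D_r$ be a block sum. To treat all summands at once, we translate the interval of $D_j$ to $X_j=[2j-1,2j]$, so that $D_j\subset C(X_j,\M_{p_j})$. Then $D$ consists of functions on $X=\bigcup_jX_j$, and it contains the central element
$$
h(x)=x\cdot 1\qquad(x\in X).
$$
Write $\ev_x(f)=f(x)$. The evaluations at points of $X_j$ are homotopic, and we denote their common class by $\gamma_j\in\K^0(D)$. At an endpoint $e$ of $X_j$ we have $\ev_e=\pi_e\otimes1_{d_e}$, where $\pi_e$ is irreducible and $d_e\dim\pi_e=p_j$. The irreducible representations of $D$ are the $\pi_e$ and the evaluations at interior points.

\begin{lem}[cf.\ \cite{JS}, Lemma 3.1]\label{khom}
We have $\K^1(D)=0$, and every $\kappa\in\K^0(D)$ has a unique expression
\begin{equation}\label{nf}
\kappa=\sum_e s_e[\pi_e]+\sum_j c_j\gamma_j,\qquad s_e,c_j\in\Z,\quad 0\leq s_e<d_e.
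\end{equation}
\end{lem}

\begin{proof}
We may assume that $D=I[m_0,m,m_1]$. Put $d=m/m_0$ and $d'=m/m_1$. The extension $0\to C_0((0,1),\M_m)\to D\to\M_{m_0}\oplus\M_{m_1}\to0$ gives an exact sequence
$$
0\to\K^1(D)\to\Z\to\Z^2\to\K^0(D)\to0.
$$
The middle map is the transpose of the exponential map in K-theory, so up to sign it is $1\mapsto(d,-d')$. Hence $\K^1(D)=0$ and $\K^0(D)=\Z^2/\Z(d,-d')$, with $\gamma_1=(d,0)=(0,d')$. Divide the two coordinates of an element of $\Z^2$ by $d$ and $d'$. The two remainders and the sum of the two quotients give \eqref{nf}, and they are unchanged when $(d,-d')$ is added.
\end{proof}

\begin{definition}
Suppose that all $c_j\geq0$ in \eqref{nf}, and put $c=\sum_j c_j$. Let $\Delta(\kappa)$ be the convex set of tuples $x=(x_1\leq\dots\leq x_c)$ that have exactly $c_j$ entries in each $X_j$. For $x\in\Delta(\kappa)$, the \emph{standard representation} of class $\kappa$ in $\M_N$ is
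$$
\sigma^\kappa_x=0\oplus\bigoplus_e\pi_e^{\oplus s_e}\oplus\ev_{x_1}\oplus\dots\oplus\ev_{x_c}.
$$
Here $N$ is at least the pairing $\kappa_*[1_D]$, and the zero summand has size $N-\kappa_*[1_D]$. The value of $N$ will be clear from the context.
\end{definition}

\begin{lem}[cf.\ \cite{JS}, Lemma 3.5]\label{rep}
An element $\kappa\in\K^0(D)$ is the class of a finite dimensional representation if and only if all $c_j\geq0$ in \eqref{nf}. For such a $\kappa$ and any $N\geq\kappa_*[1_D]$, the following hold.
\begin{enumerate}
\item The representations $D\to\M_N$ of class $\kappa$ are the maps $\Ad u\circ\sigma^\kappa_x$ with $u\in U(N)$ and $x\in\Delta(\kappa)$. In particular, any two of them are joined by a path.
\item The tuple $x=x(\rho)$ is determined by $\rho=\Ad u\circ\sigma_x^\kappa$, and
$$
\|x(\rho)-x(\rho')\|_\infty\leq\dist(\rho(h),\rho'(h))
$$
for any two representations $\rho,\rho':D\to\M_N$ of class $\kappa$.
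\item For each $d\geq1$ there are a unitary $P\in\M_{Nd}$ and a map $x\mapsto\hat x$ from $\Delta(\kappa)$ to $\Delta(d\kappa)$ such that
$$
\sigma^\kappa_x\otimes1_d=\Ad P\circ\sigma^{d\kappa}_{\hat x}\qquad\text{for all }x\in\Delta(\kappa).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Decompose a representation into a zero summand and irreducible ones, and replace $d_e$ copies of $\pi_e$ by $\ev_e$ as often as possible. After reordering, the result is a standard representation. By Lemma \ref{khom}, its multiplicities $s_e$ and $c_j$ are the coefficients of its class. This proves the first assertion and (1).

For (2), list the eigenvalues of $\sigma_x^\kappa(h)$ as follows. Begin with the zeros. Then, for $j=1,\dots,r$ in turn, list those that come from the copies of $\pi_{2j-1}$, from the $\ev_{x_i}$ with $x_i\in X_j$, and from the copies of $\pi_{2j}$. This list is nondecreasing, and the positions occupied by $x_i$ do not depend on $x$. So $x_i(\rho)=\lambda_{\ell_i}(\rho(h))$ for indices $\ell_i$ that depend only on $\kappa$ and $N$, and (2) follows.

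For (3), write $ds_e=l_ed_e+s_e'$ with $0\leq s_e'<d_e$. Let $\hat x$ consist of each $x_i$ repeated $d$ times and each endpoint $e$ repeated $l_e$ times. Then $\sigma_x^\kappa\otimes1_d$ is turned into $\sigma^{d\kappa}_{\hat x}$ by permuting basis vectors. Within $X_j$, the added left endpoints are placed before all the $x_i$ and the added right endpoints after them. So the same permutation works for every $x$.
\end{proof}

The next lemma is the only place where real rank zero is used.

\begin{lem}\label{rr0}
Let $A=\varinjlim(A_n,\phi_{n,m})$ be a real rank zero limit of block sums. Fix $n$ and $\delta>0$, and let $h\in A_n$ be as above. There is $k\geq n$ such that, for every $N$ and all representations $\rho,\rho':A_k\to\M_N$ with $[\rho]=[\rho']$,
$$
\dist\big(\rho\phi_{n,k}(h),\rho'\phi_{n,k}(h)\big)<\delta.
$$
\end{lem}

\begin{proof}
The element $\phi_{n,\infty}(h)$ is a limit of self-adjoint elements with finite spectrum \cite{BP}. Finitely many orthogonal projections in $A$ can be approximated by the images of orthogonal projections from a finite stage. So for some $k$ there are orthogonal projections $q_l\in A_k$ and a real linear combination $g$ of them with $\|\phi_{n,k}(h)-g\|<\delta/2$. Since $[\rho]=[\rho']$, the projections $\rho(q_l)$ and $\rho'(q_l)$ have the same rank. Thus $\dist(\rho(g),\rho'(g))=0$. Now apply Weyl's inequality twice.
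\end{proof}

\section{existence results}

For a block sum $D$ as in Section 3, let $\iota_j:\widetilde I_{p_j}\to D_j\subset D$ be the inclusion, where $\widetilde I_{p_j}$ is regarded as an algebra of functions on $X_j$. For a block $E=I[N_0,N,N_1]$ and $t=0,1$, let $\pi_t^E:E\to\M_{N_t}$ be the irreducible representation at $t$.

\begin{prop}[cf.\ \cite{JS}, Theorem 3.7, and \cite{AELL}, Theorem 4.5]\label{lift}
Let $D$ and $E$ be block sums, and let $\kappa\in\KK(D,E)$. Suppose that
\begin{enumerate}
\item $\kappa_*[1_D]$ is the class of a projection in $E$;
\item each $\kappa\circ[\iota_j]$ is the class of a homomorphism $\widetilde I_{p_j}\to E\otimes\mathcal K$.
\end{enumerate}
Then $\kappa$ is the class of a homomorphism $D\to E$.
\end{prop}

\begin{proof}
We may assume that $E=I[N_0,N,N_1]$. For $t=0,1$, write $\kappa_t=[\pi_t^E]\circ\kappa\in\K^0(D)$ in the form \eqref{nf}. At an endpoint $e$ of $X_j$, the restriction $\pi_e\iota_j$ consists of $\dim\pi_e$ copies of the character of $\widetilde I_{p_j}$ at $e$, and $s_e\dim\pi_e<p_j$. Also, $\iota_j$ pulls evaluations back to evaluations. So restricting \eqref{nf} along $\iota_j$ gives the expression \eqref{nf} for $\kappa_t\circ[\iota_j]$, \emph{with the same coefficient $c_j$}. By (2), $\kappa_t\circ[\iota_j]$ is the class of a finite dimensional representation, so $c_j\geq0$ by Lemma \ref{rep}. By (1), $(\kappa_t)_*[1_D]\leq N_t$. Hence $\kappa_t$ is the class of a representation $\rho_t:D\to\M_{N_t}$.

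The evaluations of $E$ at $0$ and $1$ are homotopic, so $(N/N_0)\kappa_0=(N/N_1)\kappa_1$. By Lemma \ref{rep}(1), there is a path of representations from $\rho_0\otimes1_{N/N_0}$ to $\rho_1\otimes1_{N/N_1}$. This path is a homomorphism $\xi:D\to E$ with $\pi_t^E\xi=\rho_t$. Thus $[\xi]-\kappa$ vanishes in $\KK(D,\M_{N_0}\oplus\M_{N_1})$. By exactness it comes from $\KK(D,C_0((0,1),\M_N))\cong\K^1(D)$, which is zero.
\end{proof}

\begin{thrm}\label{exist}
Let $A=\varinjlim(A_n,\phi_{n,m})$ and $B=\varinjlim(B_n,\psi_{n,m})$ be limits of block sums. Let $\alpha:\uK(A)\to\uK(B)$ be a $\Lambda$-homomorphism that maps $\uK^+(A)$ into $\uK^+(B)$ and $\Sigma(A)$ into $\Sigma(B)$. For each $n$ and all sufficiently large $k$, there is a homomorphism $\xi:A_n\to B_k$ such that
\begin{equation}\label{compat}
(\psi_{k,\infty}\xi)_*=\alpha\circ(\phi_{n,\infty})_*.
\end{equation}
\end{thrm}

\begin{proof}
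By Remark \ref{facts}(a), there are $k$ and $\kappa\in\KK(A_n,B_k)$ with $(\psi_{k,\infty})_*\kappa_*=\alpha\circ(\phi_{n,\infty})_*$. We show that the hypotheses of Proposition \ref{lift} hold after $\kappa$ is pushed forward to any late enough stage. For (1), the class $\alpha[\phi_{n,\infty}(1)]$ is that of a projection in $B$, which is equivalent to a projection from a finite stage. So (1) follows from the continuity of $\K_0$.

For (2), put $p=p_j$ and consider
$$
y=[\psi_{k,\infty}]\circ\kappa\circ[\iota_j]=\alpha[\phi_{n,\infty}\iota_j].
$$
It lies in $\uK^+(B)$, and also in the direct summand $\KK(\widetilde I_p,B)=\K_0(B)\oplus\K_0(B;\Z_p)$ of $\uK(B)$. Write $y$ as a sum of classes of homomorphisms $\theta:\widetilde I_q\to B\otimes C(S^1)\otimes\mathcal K$, and project each term onto this summand. Let $\theta'$ be $\theta$ evaluated at the base point of $S^1$. If $q=p$, the projection of $[\theta]$ is $[\theta']$. Otherwise it is $([\theta'(1)],0)$, which is the class of $f\mapsto\chi(f)\theta'(1)$. Taking the direct sum, we see that $y$ is the class of a homomorphism $\widetilde I_p\to B\otimes\mathcal K$. By Remark \ref{facts}(b), this homomorphism can be taken to factor through some $B_l\otimes\mathcal K$. By Remark \ref{facts}(a), its class agrees with $\kappa\circ[\iota_j]$ at all late enough stages.
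\end{proof}

\section{uniqueness results and the classification}

We first show how to join pointwise unitary equivalences into a path.

\begin{lem}\label{path}
Let $(\rho_t)$ and $(\sigma_t)$, $0\leq t\leq1$, be pointwise continuous paths of representations $D\to\M_N$, and suppose that each of the sets
$$
Z_t=\{u\in U(N):\rho_t=\Ad u\circ\sigma_t\}
$$
is nonempty. Let $F\subset D$ be finite and let $\varepsilon>0$. Then any $u_0\in Z_0$ and $u_1\in Z_1$ are joined by a path of unitaries $(u_t)$ such that
$$
\|u_t^*\rho_t(f)u_t-\sigma_t(f)\|<\varepsilon\qquad(f\in F,\ 0\leq t\leq1).
$$
\end{lem}

\begin{proof}
Fix $s\in[0,1]$. The set $Z_s$ is a coset of the unitary group of the finite dimensional C*-algebra $\sigma_s(D)'$, so it is connected. It therefore lies in one component $V_s$ of the open set
$$
\{u\in U(N):\|u^*\rho_s(f)u-\sigma_s(f)\|<\varepsilon/2\text{ for all }f\in F\}.
$$
Since $U(N)$ is a manifold, $V_s$ is open and path connected. The set $\{(t,u):u\in Z_t\}$ is compact, so $Z_t\subset V_s$ for all $t$ in a neighbourhood $J_s$ of $s$. By shrinking $J_s$, we may also assume that $\|u^*\rho_t(f)u-\sigma_t(f)\|<\varepsilon$ for all $t\in J_s$, $u\in V_s$, and $f\in F$.

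Take a partition $0=t_0<\dots<t_L=1$ such that each $[t_{i-1},t_i]$ lies in some $J_s$. Choose $u_{t_i}\in Z_{t_i}$ for $0<i<L$, and join $u_{t_{i-1}}$ to $u_{t_i}$ inside the corresponding $V_s$.
\end{proof}

In the following uniqueness theorem, the stage $k$ does not depend on the codomain, and the unitary is found in the codomain itself.

\begin{thrm}\label{unique}
Let $A=\varinjlim(A_n,\phi_{n,m})$ be a real rank zero limit of block sums, let $F\subset A_n$ be finite, and let $\varepsilon>0$. There is $k\geq n$ with the following property. If $E$ is a block sum and $\xi',\eta':A_k\to E$ are homomorphisms with $[\xi']=[\eta']$, then there is a unitary $w\in E$ such that
$$
\|w\,\xi'\phi_{n,k}(f)\,w^*-\eta'\phi_{n,k}(f)\|<\varepsilon\qquad(f\in F).
$$
\end{thrm}

\begin{proof}
We use the notation of Section 3 with $D=A_n$. Choose $\delta>0$ so that each $f\in F$ varies by less than $\varepsilon/3$ between any two points of an interval $X_j$ at distance at most $\delta$. Let $k$ be given by Lemma \ref{rr0}. We may assume that $E=I[N_0,N,N_1]$. Put $\xi=\xi'\phi_{n,k}$ and $\eta=\eta'\phi_{n,k}$, and let $\xi_t,\eta_t:A_n\to\M_N$ be their values at $t\in[0,1]$. All of these representations have the same class $\kappa$.

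(a) \emph{The eigenvalues are close.} By Lemma \ref{rep}(1), $\xi_t$ and $\eta_t$ are unitarily equivalent to standard representations $\sigma^\kappa_{x(t)}$ and $\sigma^\kappa_{y(t)}$. By Lemma \ref{rep}(2) and Weyl's inequality, $x(t)$ and $y(t)$ are continuous in $t$. Lemma \ref{rr0}, applied to the values of $\xi'$ and $\eta'$ at $t$, gives
$$
\|x(t)-y(t)\|_\infty\leq\dist(\xi_t(h),\eta_t(h))<\delta.
$$
Hence
\begin{equation}\label{close}
\|\sigma^\kappa_{x(t)}(f)-\sigma^\kappa_{y(t)}(f)\|<\varepsilon/3\qquad(f\in F,\ 0\leq t\leq1).
\end{equation}

(b) \emph{The endpoints.} Fix $t\in\{0,1\}$ and put $d=N/N_t$. Since $[\xi]=[\eta]$, the representations $\pi_t^E\xi$ and $\pi_t^E\eta$ have the same class $\kappa_t$, and $d\kappa_t=\kappa$. By Lemma \ref{rep}(1), there are $a,b\in U(N_t)$ and $z,z'\in\Delta(\kappa_t)$ with
$$
\pi_t^E\xi=\Ad a\circ\sigma_z^{\kappa_t},\qquad \pi_t^E\eta=\Ad b\circ\sigma_{z'}^{\kappa_t}.
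$$
Let $P$ be given by Lemma \ref{rep}(3) for $\kappa_t$ and $d$, and put $u_t=(a\otimes1_d)P$ and $v_t=(b\otimes1_d)P$. Then $\xi_t=\Ad u_t\circ\sigma^\kappa_{\hat z}$ and $\eta_t=\Ad v_t\circ\sigma^\kappa_{\widehat{z'}}$. By Lemma \ref{rep}(2), $\hat z=x(t)$ and $\widehat{z'}=y(t)$. Moreover,
\begin{equation}\label{bdry}
v_tu_t^*=ba^*\otimes1_d\in\M_{N_t}\otimes1_d.
\end{equation}

(c) \emph{The unitary.} By Lemma \ref{path}, the unitaries chosen in (b) extend to paths $(u_t)$ and $(v_t)$ such that, for all $f\in F$ and $t\in[0,1]$,
$$
\|u_t^*\xi_t(f)u_t-\sigma^\kappa_{x(t)}(f)\|<\varepsilon/3,\qquad
\|v_t^*\eta_t(f)v_t-\sigma^\kappa_{y(t)}(f)\|<\varepsilon/3.
$$
By \eqref{bdry}, $w(t)=v_tu_t^*$ defines a unitary in $E$. Using \eqref{close}, we get
$$
\|w\xi(f)w^*-\eta(f)\|=\max_t\|u_t^*\xi_t(f)u_t-v_t^*\eta_t(f)v_t\|<\varepsilon.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
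Call a homomorphism from a stage of $A$ to a stage of $B$ \emph{compatible} if it satisfies \eqref{compat}. Define compatibility in the other direction in the same way, using $\alpha^{-1}$. Compatibility is preserved by unitary conjugation and by composition with connecting maps on either side.

We construct the data of Theorem \ref{inter} by induction. The algebras $C_1=A_1,C_3,\dots$ will be later and later stages of $A$, and $C_2,C_4,\dots$ later and later stages of $B$. The $\nu_i$ will be the connecting maps. Each $\theta_i$ will be a composite
$$
C_i\xrightarrow{\ \mu_i\ }C_i'\xrightarrow{\ \theta_i'\ }C_{i+1}
$$
of a connecting map $\mu_i$ and a compatible map $\theta_i'$. Fix a dense sequence in every stage of the two systems.

Suppose that $C_1,\dots,C_i$ have been chosen, together with $F_j$, $\mu_j$, and $\theta_j'$ for $j<i$. Choose a finite set $F_i\subset C_i$ that contains $\theta_{i-1}(F_{i-1})$ and $\nu_{i-2}(F_{i-2})$, when these are defined, and the images of the first $i$ terms of the dense sequences of $C_i,C_{i-2},\dots$. These choices ensure condition (1) of Theorem \ref{inter}. Let $\mu_i:C_i\to C_i'$ be the connecting map given by Theorem \ref{unique} for $F_i$ and $2^{-i}$. Theorem \ref{exist} provides a compatible map $\theta_i':C_i'\to C_{i+1}$, where $C_{i+1}$ is as late a stage of the other system as we wish.

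If $i\geq2$, take $C_{i+1}$ later than $C_{i-1}'$, and compare two maps $C_{i-1}'\to C_{i+1}$: the connecting map and $\theta_i'\mu_i\theta_{i-1}'$. By compatibility, they induce the same map into the total K-theory of the limit. By Remark \ref{facts}(a), they have the same KK-class once $C_{i+1}$ is moved to a late enough stage. By the choice of $\mu_{i-1}$, we can then conjugate $\theta_i'$ by a unitary in $C_{i+1}$ so that
$$
\|\theta_i\theta_{i-1}(f)-\nu_{i-1}(f)\|<2^{-(i-1)}\qquad(f\in F_{i-1}).
$$
This gives condition (2) and completes the induction.

Theorem \ref{inter} now yields an isomorphism $\Phi:A\to B$. For odd $i$, the map $\Phi\nu_{i,\infty}$ is the pointwise limit of the maps $\nu_{j+1,\infty}\theta_j\nu_{i,j}$, each of which induces $\alpha\circ(\nu_{i,\infty})_*$. By Remark \ref{facts}(c), $\Phi_*\circ(\nu_{i,\infty})_*=\alpha\circ(\nu_{i,\infty})_*$. The images of the maps $(\nu_{i,\infty})_*$ exhaust $\uK(A)$, so $\Phi_*=\alpha$.
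\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} Q. An and G. A. Elliott, \emph{On the KK-theory of Elliott--Thomsen algebras}, J. Operator Theory \textbf{78} (2017), 435--472.

\bibitem{AELL} Q. An, G. A. Elliott, Z. Li, and Z. Liu, \emph{On the classification of C*-algebras of real rank zero, V}, arXiv:1811.06758.

\bibitem{ALZ} Q. An, Z. Liu, and Y. Zhang, \emph{On the classification of certain real rank zero C*-algebras}, arXiv:1902.00124.

\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{Bl} B. Blackadar, \emph{Shape theory for C*-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{C*-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem{DG} M. Dadarlat and G. Gong, \emph{A classification result for approximately homogeneous C*-algebras of real rank zero}, Geom. Funct. Anal. \textbf{7} (1997), 646--711.

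\bibitem{DL1} M. Dadarlat and T. A. Loring, \emph{Classifying C*-algebras via ordered, mod-$p$ K-theory}, Math. Ann. \textbf{305} (1996), 601--616.

\bibitem{DL2} M. Dadarlat and T. A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{Ei} S. Eilers, \emph{A complete invariant for AD algebras with real rank zero and bounded torsion in $K_1$}, J. Funct. Anal. \textbf{139} (1996), 325--348.

\bibitem{ELP} S. Eilers, T. A. Loring, and G. K. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. \textbf{499} (1998), 101--143.

\bibitem{Ell} G. A. Elliott, \emph{On the classification of C*-algebras of real rank zero}, J. Reine Angew. Math. \textbf{443} (1993), 179--219.

\bibitem{EGJS} G. A. Elliott, G. Gong, X. Jiang, and H. Su, \emph{A classification of simple limits of dimension drop C*-algebras}, Fields Inst. Commun. \textbf{13} (1997), 125--143.

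\bibitem{Go} G. Gong, \emph{Classification of C*-algebras of real rank zero and unsuspended E-equivalence types}, J. Funct. Anal. \textbf{152} (1998), 281--329.

\bibitem{GJL} G. Gong, C. Jiang, and L. Li, \emph{A classification of inductive limit C*-algebras with ideal property}, arXiv:1607.07581.

\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless C*-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{Liu} Z. Liu, \emph{A decomposition theorem for real rank zero inductive limits of 1-dimensional non-commutative CW complexes}, arXiv:1709.03684.

\bibitem{Ma} S. Masumoto, \emph{A Fra\"iss\'e theoretic approach to the Jiang--Su algebra}, arXiv:1612.00646.

\bibitem{Ro} M. R\o rdam, \emph{Classification of nuclear, simple C*-algebras}, in Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

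\bibitem{Sch} C. Schochet, \emph{Topological methods for C*-algebras IV: mod $p$ homology}, Pacific J. Math. \textbf{114} (1984), 447--468.

\bibitem{Th} K. Thomsen, \emph{Homomorphisms between finite direct sums of circle algebras}, Linear and Multilinear Algebra \textbf{32} (1992), 33--50.

\end{thebibliography}

\end{document}
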